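\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\IC{{\mathbb C}}
\def\IZ{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\Re{{\rm Re}\,}
\def\eps{\varepsilon}

\title{Smallest matrices with a prescribed polygon\\ as higher rank numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be a convex polygon with $p$ sides and let $k\ge2$. Gau, Li, Poon and Sze
reduced the problem of finding a smallest normal matrix with rank-$k$ numerical range
$\cP$ to a search over subsets of the sides, and showed that the minimum size lies
between $p$ and $\max\{p+k-1,2k+2\}$. We give an explicit formula for this size, and an
algorithm that finds it in $O(p\log^2p)$ steps. We then remove the hypothesis of
normality. For $p\ge4$ the upper bound is shown to be optimal among all matrices. The
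lower bound fails by a square root: some $p$-sided polygon is the rank-$k$ numerical range
of a matrix of size less than $2k+5\sqrt p$, and this is optimal up to an absolute
constant factor for all $p$ and $k$. In particular, for fixed $k\ge2$, the largest number of
sides of a polygonal rank-$k$ numerical range of an $n\times n$ matrix has order $n^2$,
whereas for normal matrices it is at most $n$.
\end{abstract}

\begin{AMS}
15A60, 15A22, 52A10, 81P68
\end{AMS}

\section{Introduction}

Write $M_n$ for the set of $n\times n$ complex matrices. The {\em rank-$k$ numerical
range} of $A\in M_n$ is
$$\Lambda_k(A)=\{z\in\IC: X^*AX=zI_k \hbox{ for some $n\times k$ matrix $X$ with }X^*X=I_k\}.$$
For $k=1$ this is the classical numerical range $W(A)$. The sets with $k\ge2$ were
introduced by Choi, Kribs and \.Zyczkowski \cite{CKZ} in connection with quantum error
correction, where a code is a subspace on which certain products of error operators
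compress to scalars \cite{KL}. They are convex \cite{W,LS}, and Li and Sze \cite{LS}
proved that
\begin{equation}\label{LS}
\Lambda_k(A)=\{z\in\IC:\Re(e^{-i\theta}z)\le\lambda_k(\Re(e^{-i\theta}A))\hbox{ for all real }\theta\}.
\end{equation}
Here $\Re B=(B+B^*)/2$, and $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ are the eigenvalues of
a Hermitian matrix $X$.

Throughout, a {\em polygon} is a compact convex polygon with non-empty interior. For a
$p$-sided polygon $\cP$, let $\nu_k(\cP)$ be the least $n$ such that $\Lambda_k(A)=\cP$
for a normal $A\in M_n$. Let $\mu_k(\cP)$ be the least $n$ when $A$ is arbitrary. Gau, Li,
Poon and Sze \cite{GLPS} proved that
\begin{equation}\label{old}
p\le\nu_k(\cP)\le\max\{p+k-1,\,2k+2\},
\end{equation}
and that the upper bound is attained. If $\cP$ has $s$ pairs of parallel sides, they
evaluated $\nu_k(\cP)$ for $k\ge p-s$. For $k<p-s$ they expressed it as a minimum over as
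many as $2^{p-2s}$ subsets of the sides. They remarked that a simple formula would be
desirable, and showed that none can depend on $p$, $k$ and $s$ alone.

Later work has related $\Lambda_k(A)$, for general $A$, to the Kippenhahn polynomial of
$A$; see Gau and Wu \cite{GW}, Bebiano, da Provid\^encia and Spitkovsky \cite{BPS}, and
Ni\~no-Cort\'es and Vinzant \cite{NV}. We know of no later improvement on \cite{GLPS} for
the problem of minimum size, and of no earlier study of $\mu_k$.

In this paper we treat both quantities. In Section 2 we prove that
$$\nu_k(\cP)=\max\Bigl\{p,\ \ 2k+1+\sigma,\ \ 2k+\max_{r\ge1}\Bigl\lceil\frac{g_r-k}{r}\Bigr\rceil\Bigr\}.$$
Here $\sigma=1$ if $\cP$ has two parallel sides and $\sigma=0$ otherwise. The number $g_r$
is the largest number of outer normals of $\cP$ that lie in alternate closed sectors cut out
by $2r-1$ lines through the origin. In Sections 3 and 4 we show that this formula does not
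extend to arbitrary matrices, and we find what replaces (\ref{old}). For $k\ge2$ and
$p\ge4$, as $\cP$ ranges over the $p$-sided polygons,
$$\max_\cP\mu_k(\cP)=\max\{p+k-1,\,2k+2\},$$
$$\max\{2k+1,\sqrt{2p}\}\le\min_\cP\mu_k(\cP)<2k+5\sqrt p.$$
Thus the maximum is found exactly, and the minimum to within a factor of $5$. We do not
determine the best constant in front of $\sqrt p$. Section 5 contains an algorithm for
$\nu_k(\cP)$ and for a normal matrix of that size.

\section{Normal matrices with prescribed higher rank numerical ranges}

Let $\Omega$ be the unit circle. In this section $\cP$ is a $p$-sided polygon,
$\Pi\subseteq\Omega$ is the set of its outer unit normals, and $\sigma$ is as above. A
finite subset of $\Omega$ is {\em $k$-regular} if it has at least $k$ points in each open
semicircle. Since $\cP$ is bounded, $\Pi$ is $1$-regular. We use the following result.

\begin{theorem}[{\cite[Theorems 2.5 and 3.5]{GLPS}}]\label{equiv}
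There is a normal $A\in M_n$ with $\Lambda_k(A)=\cP$ if and only if $\Pi$ is contained in a
$k$-regular set of $n$ points.
\end{theorem}

\begin{definition}
Let $r\ge1$ and $t_0<t_1<\cdots<t_{2r-1}=t_0+\pi$. The set
$$F=\bigcup_{l=1}^{2r-1}\{(-1)^{l-1}e^{it}: t_{l-1}\le t\le t_l\}$$
is called an {\em $r$-fan}. We let $g_r$ be the maximum of $|\Pi\cap F|$ over all $r$-fans $F$.
\end{definition}

A $1$-fan is a closed semicircle. In general the $2r-1$ closed arcs of $F$ are disjoint,
and $\Omega\setminus F$ is the disjoint union of the negatives of their interiors.

\begin{theorem}\label{formula}
Let $k\ge1$. There is a normal $A\in M_n$ with $\Lambda_k(A)=\cP$ if and only if
\begin{equation}\label{cond}
n\ge p,\qquad n\ge2k+1+\sigma,\qquad g_r\le k+r(n-2k)\quad\hbox{for all }r\ge1.
\end{equation}
Consequently,
\begin{equation}\label{nu}
\nu_k(\cP)=\max\Bigl\{p,\ \ 2k+1+\sigma,\ \ 2k+\max_{r\ge1}\Bigl\lceil\frac{g_r-k}{r}\Bigr\rceil\Bigr\}.
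\end{equation}
\end{theorem}

Since $g_r\le p$, only the values $r<p-k$ can affect (\ref{nu}). Also $g_1\le p-1$, and
$\lceil(p-k)/r\rceil\le\max\{1,p-k-1\}$ for $r\ge2$. So (\ref{nu}) contains the upper bound
of (\ref{old}), in the form
\begin{equation}\label{upper}
\nu_k(\cP)\le\max\{p+k-1,\ 2k+1+\sigma\}.
\end{equation}
The next example shows that fans of every order are needed.

\begin{example}\rm
Let $r\ge2$ and $k=4(r-1)$. Let $\Pi$ consist of three points very close to each
$(2r-1)$st root of unity, and let $\cP$ be the polygon circumscribed about $\Omega$ at these
points. One $r$-fan contains all $p=6r-3$ points, so $\lceil(g_r-k)/r\rceil=3$. Every
$r'>r$ gives at most $2$. As $\Pi$ is $3(r-1)$-regular, inequality (\ref{fan}) below gives
$g_{r'}\le3(r-1)+3r'$, so every $r'<r$ also gives at most $2$. Hence $\nu_k(\cP)=2k+3$, and
only one term of (\ref{nu}) attains this value.
\end{example}

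\smallskip
Enlarging $\Pi$ to a $k$-regular set is a covering problem for circular arcs, of the kind
studied by Bartholdi, Orlin and Ratliff \cite{BOR}. We solve it with a walk confined to an
interval. This is a discrete form of the two-sided Skorokhod reflection \cite{KLRS}, and
Lemma \ref{count} below is a cyclic analogue of the known relation between reflection and
truncated variation \cite{LG}.

Fix $n\ge\max\{p,2k+1+\sigma\}$ and put $w=n-2k$. Rotate $\cP$ so that $\pm1\notin\Pi$.
Let $0<\tau_1<\cdots<\tau_m<\pi$ be the angles $\tau$ for which $e^{i\tau}$ or $-e^{i\tau}$
is in $\Pi$, and put
$$a_j=|\Pi\cap\{e^{i\tau_j}\}|,\qquad b_j=|\Pi\cap\{-e^{i\tau_j}\}|.$$
Then $a_j+b_j\le1+\sigma\le w$. Given $x_0\in\{0,\dots,w\}$, define the {\em walk from
$x_0$} by
\begin{equation}\label{walk}
y_j=\hbox{the point of $[a_j,w-b_j]$ nearest to $x_{j-1}$},\qquad x_j=y_j-a_j+b_j
\end{equation}
for $j=1,\dots,m$. All $x_j$ and $y_j$ are integers in $[0,w]$. If $y_j\ne x_{j-1}$, we
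call step $j$ a {\em correction}. It is either {\em upward}, with $x_{j-1}=0$ and
$y_j=a_j=1$, or {\em downward}, with $x_{j-1}=w$ and $y_j=w-b_j=w-1$. Let $q$ be the number
of corrections.

\begin{lemma}\label{close}
The sum $x_0+x_m$ is a strictly increasing function of $x_0$. There is an $x_0$ for which
either {\rm(i)} $x_0+x_m=w$, or {\rm(ii)} $x_0+x_m=w-1$ and $q=0$.
\end{lemma}

\begin{proof}
The walks from $x$ and $x+1$ differ by $1$ until one of them is corrected, and they
coincide from then on. So $x_0+x_m$ increases by $1$ or $2$ when $x_0$ increases by $1$. It
is at most $w$ for $x_0=0$ and at least $w$ for $x_0=w$. If it never equals $w$, then it jumps
from $w-1$ to $w+1$. The two walks involved never meet, so neither is corrected.
\end{proof}

\begin{lemma}\label{count}
If $x_0+x_m=w$ and $q>0$, then for some $r\ge1$ and some $r$-fan $F$,
$$p+q=2|\Pi\cap F|-(2r-1)w.$$
\end{lemma}

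\begin{proof}
Extend the data to all $j\in\IZ$ by
$$\tau_{j+m}=\tau_j+\pi,\quad (a_{j+m},b_{j+m})=(b_j,a_j),\quad x_{j+m}=w-x_j,\quad y_{j+m}=w-y_j.$$
The definitions of $a_j,b_j$ and the rule (\ref{walk}) then hold for all $j$, and the shift
$j\mapsto j+m$ interchanges upward and downward corrections. Divide the sequence of all
corrections into maximal blocks of one type. Let $j_0$ be the last index of a downward
block, and let $j_1<j_2<\cdots$ be the last indices of the following blocks. Since $j_0+m$
ends an upward block, $j_0+m=j_{2r-1}$ for some $r\ge1$. Let $F$ be the $r$-fan with
$t_l=\tau_{j_l}$.

Let $q_l$ be the number of corrections in the block ending at $j_l$, and write $u=j_{l-1}$,
$v=j_l$. If $l$ is odd, then $x_u=w-a_u$, $y_v=a_v$, and
$y_v=x_u+\sum_{u<j<v}(b_j-a_j)+q_l$. Therefore
$$q_l=\sum_{u\le j\le v}a_j-\sum_{u<j<v}b_j-w.$$
If $l$ is even, the same holds with $a$ and $b$ interchanged. In both cases the first sum
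counts the points of $\Pi$ in the $l$th arc of $F$, and the second counts those in the
negative of its interior. Summing over $l=1,\dots,2r-1$ gives
$q=|\Pi\cap F|-|\Pi\setminus F|-(2r-1)w$, which is the assertion.
\end{proof}

\smallskip
{\bf Proof of Theorem \ref{formula}.}
We apply Theorem \ref{equiv}. Suppose $S\supseteq\Pi$ is $k$-regular and has $n$ points.
Clearly $n\ge p$. Counting the points in the two open semicircles bounded by $\pm\alpha$,
for a suitable $\alpha\in\Pi$, gives $n\ge2k+1+\sigma$. Let $F$ be an $r$-fan. The intervals
$$[t_{l-1}+(l-1)\pi,\ t_l+(l-1)\pi]\quad\hbox{and}\quad(t_l+(l-1)\pi,\ t_l+l\pi),\qquad l=1,\dots,2r-1,$$
partition $[t_0,t_0+2r\pi)$. Hence $F$ and $2r-1$ open semicircles together cover each point
of $\Omega$ exactly $r$ times, and
\begin{equation}\label{fan}
rn\ge|S\cap F|+(2r-1)k.
\end{equation}
This proves (\ref{cond}).

Conversely, assume (\ref{cond}), and take the walk given by Lemma \ref{close}. In case (i)
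we have $p+q\le n$. This is clear if $q=0$, and otherwise Lemma \ref{count} gives
$$p+q\le2(k+rw)-(2r-1)w=n.$$

We build $S$ from $\Pi$. For a correction at step $j$, choose $t\in(\tau_{j-1},\tau_j)$,
where $\tau_0=0$. Add $-e^{it}$ if the correction is upward and $e^{it}$ if it is downward. In
case (ii), add one point $-e^{it}$ with $t\in(\tau_m,\pi)$. For $0\le\theta\le\pi$ put
$$x(\theta)=x_0+|\{t\in(0,\theta]:-e^{it}\in S\}|-|\{t\in(0,\theta]:e^{it}\in S\}|.$$
This function follows the walk, stays in $[0,w]$, and has $x(\pi)=w-x_0$. Hence
$|S|\equiv w\equiv n\pmod2$. In case (i), $|S|=p+q\le n$. In case (ii), $|S|=p+1\le n+1$, so
$|S|\le n$ by parity. Now add $n-|S|$ further points $\pm e^{it}$, with distinct values of
$t<\pi$ beyond all those used so far. Choose their signs so that $x(\theta)$ moves back and
forth between $w-x_0$ and an adjacent integer of $[0,w]$. This is possible because $w\ge1$.

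We now have $|S|=n$ and $x(\pi)-x(0)=w-2x_0$, so $S$ has exactly $k+x_0$ points in the upper
half plane. It follows that, if $\pm e^{i\theta}\notin S$, the two open semicircles bounded
by $\pm e^{i\theta}$ contain $k+x(\theta)$ and $k+w-x(\theta)$ points of $S$. If exactly one
of $\pm e^{i\theta}$ is in $S$, each of these semicircles contains the same points as a
slightly rotated one. If both are in $S$, then $\theta=\tau_j$ for some $j$, and the
semicircles contain $k+y_j-a_j$ and $k+w-y_j-b_j$ points. All these numbers are at least
$k$, so $S$ is $k$-regular. \hfill$\Box$

\section{General matrices with prescribed higher rank numerical ranges}

We now drop the assumption of normality.

\begin{problem}\rm
Is $\mu_k(\cP)=\nu_k(\cP)$? If not, how large and how small can $\mu_k(\cP)$ be for a
$p$-sided polygon $\cP$?
\end{problem}

\smallskip
Equality can fail already for hexagons.

\begin{example}\rm
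Let $\alpha=\sqrt2$, $\beta=\sqrt{2/3}$, $\omega=e^{2\pi i/3}$, and
$$E=\begin{pmatrix}0&\alpha+\beta\\ \alpha-\beta&0\end{pmatrix},\qquad B=E\oplus\omega E\oplus\omega^2E.$$
Then $W(E)$ is the elliptic disk $x^2+3y^2\le2$. Let $\cQ$ be the regular hexagon given by
$\Re(e^{-ij\pi/3}z)\le1$, $j=0,\dots,5$. Each vertex of $\cQ$ lies in two of the disks
$\omega^lW(E)$, so $\cQ\subseteq\Lambda_2(B)$. The positive eigenvalues of
$\Re(e^{-ij\pi/3}B)$ are $\sqrt2,1,1$, so $\Lambda_2(B)=\cQ$ by (\ref{LS}).

The matrix $T=I-\frac23\Re B$ is positive definite. Put $A=T^{-1/2}BT^{-1/2}$. On any
subspace, the form of $B$ is a multiple of the form of $T$ if and only if it is a multiple of
the form of $I$. Comparing the multiples shows that $\cP=\Lambda_2(A)$ is the image of $\cQ$
under $z\mapsto z/(1-\frac23\Re z)$. This is a hexagon whose outer normals have the
directions $e^{ij\pi/3}-\frac23$. Five of these have negative real part, so $g_1=5$. By
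(\ref{nu}) and (\ref{upper}), $\nu_2(\cP)=7$, whereas $\mu_2(\cP)\le6$.
\end{example}

\smallskip
In general we have the following.

\begin{theorem}\label{general}
Let $k\ge2$ and $p\ge3$.
\begin{itemize}
\item[\rm(a)] Every $p$-sided polygon $\cP$ satisfies
$$\max\{2k+1+\sigma,\ \sqrt{2p}\}\le\mu_k(\cP)\le\max\{p+k-1,\ 2k+1+\sigma\}.$$
In particular, $\mu_k(\cP)=\nu_k(\cP)=2k+1+\sigma$ if $k\ge p-2-\sigma$.
\item[\rm(b)] If $p\ge4$, some $p$-sided polygon has $\mu_k(\cP)=\max\{p+k-1,\,2k+2\}$.
\item[\rm(c)] Some $p$-sided polygon has $\mu_k(\cP)<2k+5\sqrt p$.
\end{itemize}
\end{theorem}

We prove (a) and (b) here and (c) in the next section. For $A\in M_n$ and a polygon $\cP$,
write
$$\lambda_j(\theta)=\lambda_j(\Re(e^{-i\theta}A)),\qquad h(\theta)=\max_{z\in\cP}\Re(e^{-i\theta}z).$$
If $A=H+iK$ with $H,K$ Hermitian and $\cos\theta\ne0$, then
$\Re(e^{-i\theta}A)=(\cos\theta)(H+sK)$ with $s=\tan\theta$. By Rellich's theorem
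\cite[Chapter II, \S6]{Kato}, the eigenvalues of a Hermitian matrix depending analytically on
one real parameter can be listed as analytic functions of that parameter. We call these
functions {\em branches}. The link between boundary segments of $\Lambda_k(A)$ and crossings
of branches is known (see \cite{NV}); we need it in the following form.

\begin{lemma}\label{crit}
We have $\Lambda_k(A)=\cP$ if and only if $\lambda_k(\theta)\ge h(\theta)$ for all $\theta$,
with equality whenever $e^{i\theta}\in\Pi$. In that case, for each $e^{i\xi}\in\Pi$, two
branches with different derivatives pass through $(\xi,h(\xi))$, and
$\lambda_{k+1}(\xi)=h(\xi)$.
\end{lemma}

\begin{proof}
The condition is sufficient by (\ref{LS}). Suppose $\Lambda_k(A)=\cP$. Then
$\lambda_k\ge h$. Let $z$ be the midpoint of the side with normal $e^{i\xi}$. Since $z$ is a
boundary point, compactness gives a $\theta$ with $\Re(e^{-i\theta}z)=\lambda_k(\theta)$. The
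only supporting line at $z$ is the line of that side, so $e^{i\theta}=e^{i\xi}$ and
$\lambda_k(\xi)=h(\xi)$. The one-sided derivatives then satisfy
$$\lambda_k'(\xi-)\le h'(\xi-)<h'(\xi+)\le\lambda_k'(\xi+).$$
So $\lambda_k$ follows branches with different derivatives on the two sides of $\xi$. If
$\lambda_k(\xi)$ were not repeated as $\lambda_{k+1}(\xi)$, then near $\xi$ the function
$\lambda_k$ would be the minimum of the branches through $(\xi,h(\xi))$. This would give
$\lambda_k'(\xi-)\ge\lambda_k'(\xi+)$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
If $A\in M_n$ and $\Lambda_k(A)$ is a $p$-sided polygon, then $n\ge2k+1+\sigma$ and
$p\le n(n-1)/2$.
\end{proposition}

\begin{proof}
Let $e^{i\xi}\in\Pi$. As the polygon has positive width,
$$\lambda_{k+1}(\xi)=h(\xi)>-h(\xi+\pi)\ge-\lambda_k(\xi+\pi)=\lambda_{n-k+1}(\xi),$$
so $n\ge2k+1$. If also $-e^{i\xi}\in\Pi$, then
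$-h(\xi+\pi)=-\lambda_{k+1}(\xi+\pi)=\lambda_{n-k}(\xi)$, so $n\ge2k+2$.

Rotate so that $\pm i\notin\Pi$, and write $A=H+iK$. Each side lies on a line $x+s'y=u'$, and
different sides give different points $(s',u')$. By Lemma \ref{crit}, two arcs of the curve
$\det(uI-H-sK)=0$ cross transversally at $(s',u')$. So $(s',u')$ is a singular point of the
curve defined by the square-free part of this polynomial. A reduced plane curve of degree at
most $n$ has at most $n(n-1)/2$ singular points.
\end{proof}

\begin{proposition}\label{parabola}
Let $p\ge3$ and $s_j=2j-p$. The inequalities
$$x+s_jy\le s_j^2\quad(j=1,\dots,p-1),\qquad x\ge-p^2$$
define a $p$-sided polygon $\cP$ in the plane of $x+iy$, and $\mu_k(\cP)\ge p+k-1$.
\end{proposition}

\begin{proof}
The set is bounded because $s_1<0<s_{p-1}$, and it becomes unbounded if the last inequality
is omitted. For $|s|<p$, the point $(-s^2,2s)$ satisfies all the inequalities strictly, except
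that it gives equality in the $j$th one when $s=s_j$. Hence $\cP$ has $p$ sides. Moreover,
$\max_\cP(x+sy)>s^2$ for $s=\pm(p-1)$, since $(-s^2,2s)$ is then an interior point.

Let $A=H+iK\in M_n$ satisfy $\Lambda_k(A)=\cP$. The polynomial $\det(H+sK-s^2I)$ has degree
$2n$. It is a product over the branches, so its order of vanishing at a real $s$ is at least
the multiplicity of $s^2$ as an eigenvalue of $H+sK$. Thus at most $2n$ pairs $(l,s)$ satisfy
$\lambda_l(H+sK)=s^2$.

By Lemma \ref{crit}, the $2(p-1)$ pairs $(k,s_j)$ and $(k+1,s_j)$ do so. For each $l\le k$, the
function $\lambda_l(H+sK)-s^2$ is positive at $\pm(p-1)$ and tends to $-\infty$ as
$|s|\to\infty$. This gives $2k$ further pairs, with $|s|>p-1$. Hence $2n\ge2(p-1)+2k$.
\end{proof}

\smallskip
{\bf Proof of Theorem \ref{general}(a) and (b).}
Part (a) follows from Proposition \ref{lower}, from $\mu_k\le\nu_k$, and from (\ref{upper}).
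For (b), use the polygon of Proposition \ref{parabola} if $p+k-1\ge2k+2$. Otherwise use any
$p$-sided polygon with two parallel sides. \hfill$\Box$

\section{Construction of polygons with many sides}

Part (c) of Theorem \ref{general} will follow from the next result.

\begin{theorem}\label{many}
Let $k\ge2$, $m\ge2$, and $3\le p\le(m+7)^2/24-1$. There is a matrix $A\in M_{m+2k}$ such
that $\Lambda_k(A)$ is a $p$-sided polygon.
\end{theorem}

Together with Proposition \ref{lower}, this gives the following.

\begin{corollary}\label{sides}
Let $k\ge2$ and $n\ge2k+3$. Let $p(n,k)$ be the largest number of sides of a polygon of the
form $\Lambda_k(A)$ with $A\in M_n$. Then
$$\Bigl\lfloor\frac{(n-2k+7)^2}{24}\Bigr\rfloor-1\le p(n,k)\le\frac{n(n-1)}2.$$
\end{corollary}

So $p(n,k)$ has order $n^2$ whenever $2\le k\le cn$ with $c<1/2$ fixed. We do not know its
order when $n-2k$ is small compared with $n$.

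The proof repeats a step that roughly doubles the size of the matrix and quadruples the number
of sides. Geometrically, the step pulls a plane curve back by a quadratic map. Multiplying the
singular points of a curve by means of a branched covering is a familiar device in real
algebraic geometry; see, for example, \cite{Or}. Here we must also preserve the Hermitian
structure, and ensure that no curved arc appears on the boundary.

A {\em pencil of size $m$} is a function $L(s)=H+sK$ with Hermitian $H,K\in M_m$, where
$m\ge2$. In this section $\lambda_j(s)=\lambda_j(L(s))$. Note that $\lambda_1$ is convex.

\begin{definition}
Let $s_0<\cdots<s_N$ with $N\ge1$. Let $\ell$ be the function on $[s_0,s_N]$ that agrees with
$\lambda_2$ at these {\em nodes} and is affine between consecutive ones. The nodes form a
{\em frame} for $L$ if the successive slopes of $\ell$ increase strictly and
$\lambda_1(s_j)>\lambda_2(s_j)$ for all $j$. An interval $[a,b]$ between consecutive nodes is
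{\em slack} if $\lambda_1<\ell$ at some point of it. It is {\em firm} if, for some $\gamma>0$,
$$\lambda_2(s)\ge\ell(s)+\gamma\min\{s-a,\,b-s\}\qquad\hbox{for all }s\in[a,b].$$
A {\em chain of length $N$} is a frame whose $N$ intervals are all firm.
\end{definition}

Adding the same affine function of $s$ to all eigenvalues, or translating $s$, does not affect
these notions. Our first lemma turns chains into polygons.

\begin{lemma}\label{closing}
If a pencil of size $m$ has a chain of length $N$, then for each $k\ge2$ there is
$A\in M_{m+2k}$ such that $\Lambda_k(A)$ is a polygon with $N+2$ sides.
\end{lemma}

\begin{proof}
Translate $s$ so that $s_0<0<s_N$, and write $\ell(s)=x_j+sy_j$ on $[s_{j-1},s_j]$. Since the
slopes increase strictly, the region defined by $x+s_jy\le\ell(s_j)$, $0\le j\le N$, has the $N$
vertices $x_j+iy_j$. It has $N+1$ sides, two of which are rays along which $x\to-\infty$. For
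large $R>\|H\|$, its intersection with the half plane $x\ge-R$ is a polygon $\cP$ with $N+2$
sides and two new vertices $z_1,z_2$. Put
$$B=(H+iK)\oplus z_1I_2\oplus z_2I_2.$$

For $s\in[s_0,s_N]$ we have $\max_\cP(x+sy)=\ell(s)\le\lambda_2(s)$. In every other direction
the maximum over $\cP$ is attained at $z_1$ or $z_2$. Hence
$\lambda_2(\Re(e^{-i\theta}B))\ge h(\theta)$ for all $\theta$. Equality holds in the directions
$1+is_j$, because $\lambda_2(s_j)=\ell(s_j)$ and $z_1,z_2\in\cP$. It holds in the direction $-1$,
because $R>\|H\|$. By Lemma \ref{crit}, $\Lambda_2(B)=\cP$.

Let $\rho>\|B\|$, and let $A$ be the direct sum of $B$ and $k-2$ copies of
$\left(\begin{smallmatrix}0&2\rho\\0&0\end{smallmatrix}\right)$. Each copy contributes the
eigenvalues $\pm\rho$ to $\Re(e^{-i\theta}A)$. So $\Lambda_k(A)=\Lambda_2(B)$ by (\ref{LS}), and
$A$ has size $m+4+2(k-2)=m+2k$.
\end{proof}

\begin{lemma}\label{double}
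If a pencil of size $m$ has a chain of length $N$, then some pencil of size $2m$ has a frame
consisting of $4N$ firm intervals and three slack intervals.
\end{lemma}

\begin{proof}
Let $L(t)=H+tK$ be the given pencil, with nodes $t_0<\cdots<t_N$, and put
$q_j=(t_j,\lambda_2(t_j))$. For small $\eps>0$ define
$$C(s)=(I-7\eps K)^{1/2}+is(I-\eps K)^{1/2},\qquad
\tilde L(s)=\begin{pmatrix}5\eps K+\eps^3H&C(s)^*\\C(s)&0\end{pmatrix}.$$
Then $\tilde L$ is a pencil of size $2m$; call its eigenvalues $\tilde\lambda_j(s)$. We have
$C(s)^*C(s)=(1+s^2)I-\eps(7+s^2)K$. For $v>0$, the Schur complement of the block $-vI$ in
$\tilde L(s)-vI$ is therefore $\eps^3(L(t)-uI)$, where
\begin{equation}\label{map}
t=\frac{5v-s^2-7}{\eps^2v},\qquad u=\frac{v^2-s^2-1}{\eps^3v}.
\end{equation}
Comparing inertias, we obtain
\begin{equation}\label{sign}
{\rm sign}\,(\tilde\lambda_j(s)-v)={\rm sign}\,(\lambda_j(t)-u),\qquad j=1,2.
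\end{equation}

The two numerators in (\ref{map}) vanish simultaneously at the four points
$(\pm\sqrt3,2)$ and $(\pm\sqrt8,3)$ of the strictly convex curve $v=\sqrt{1+s^2}$. We shall find
a copy of the chain near each of them. Let $(c,d)$ be one of these points, and introduce
coordinates $(T,U)$ by
\begin{equation}\label{coord}
s=c+\alpha\eps^2T,\qquad v=d+\frac cd\,\alpha\eps^2T+\frac12\,\eps^3U,\qquad\hbox{where }\alpha=\frac{d^2}{c(5-2d)}.
\end{equation}
Substitution gives
$$5v-s^2-7=\eps^2(dT+\eps p_1),\qquad v^2-s^2-1=\eps^3(dU+\eps p_2),$$
where $p_1,p_2$ are polynomials in $\eps,T,U$. So the map $\Phi_\eps:(T,U)\mapsto(t,u)$ extends
smoothly to $\eps=0$, where it is the identity. In particular, $\Phi_\eps$ and its derivative
converge to the identity uniformly on compact sets. By the implicit function theorem there are
points $q_j^\eps\to q_j$ with $\Phi_\eps(q_j^\eps)=q_j$.

Consider the graphs of $\tilde\lambda_1$ and $\tilde\lambda_2$ in the coordinates $(T,U)$. By
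(\ref{sign}), each $q_j^\eps$ lies on the graph of $\tilde\lambda_2$ and strictly below that of
$\tilde\lambda_1$. For small $\eps$, the slopes of the segments $q_{j-1}^\eps q_j^\eps$ increase
strictly.

We check that the intervals remain firm. Let $[t_{j-1},t_j]$ be firm with constant $\gamma$. Let
$\beta$ and $\beta_\eps$ be the slopes of $q_{j-1}q_j$ and $q_{j-1}^\eps q_j^\eps$. Let $\tau\ge0$
be at most half the horizontal length of the second segment. By the mean value inequality,
$$\Phi_\eps\bigl(q_{j-1}^\eps+\tau(1,\ \beta_\eps+\gamma/2)\bigr)=q_{j-1}+\tau\bigl(1+o(1),\ \beta+\gamma/2+o(1)\bigr)$$
as $\eps\to0$, with $o(1)$ uniform in $\tau$. The abscissa of this point lies in $[t_{j-1},t_j]$, at
distance at least $\tau(1-o(1))$ from both ends. Its height above the chord is
$\tau(\gamma/2+o(1))$. For small $\eps$ it therefore lies on or below the graph of $\lambda_2$. By
(\ref{sign}), the point $q_{j-1}^\eps+\tau(1,\beta_\eps+\gamma/2)$ lies on or below the graph of
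$\tilde\lambda_2$. The same argument applies from the right endpoint. So the new interval is
firm, with constant $\gamma/2$.

The affine map (\ref{coord}) preserves vertical lines and the upward direction. Hence the
$q_j^\eps$ give a chain of length $N$ for $\tilde L$, with the order of the nodes reversed if
$\alpha<0$. As $\eps\to0$, this chain shrinks to the point $(c,d)$, and all its slopes tend to
$c/d$, the slope of $v=\sqrt{1+s^2}$ there.

Take the nodes of the four chains together. The three connecting chords tend to chords of
$v=\sqrt{1+s^2}$. By strict convexity of this curve, all the slopes increase strictly for small
$\eps$, so we have a frame. Finally, $\tilde\lambda_1(s)\to\sqrt{1+s^2}$, so the three connecting
intervals are slack.
\end{proof}

\begin{lemma}\label{bridge}
Let $[a,b]$ be a slack interval of a frame for $L$. There are affine functions $f_1,f_2$ and points
$a'<b'$ in $(a,b)$ such that the old nodes together with $a',b'$ form a frame for
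$L\oplus[f_1]\oplus[f_2]$, in which $[a,a']$, $[a',b']$ and $[b',b]$ are firm. The other
intervals remain firm or slack if they were so before.
\end{lemma}

\begin{proof}
Subtracting an affine function, we may assume that $\ell=0$ on $[a,b]$. The convex function
$\lambda_1$ is positive at $a$ and $b$, and negative at some $c\in(a,b)$. For small $\eta>0$, choose
$a'\in(a,c)$ and $b'\in(c,b)$ with $\lambda_1(a')=\lambda_1(b')=-\eta$. These points stay away from
$a$ and $b$ as $\eta\to0$.

Let $\hat\ell$ be the piecewise affine function that equals $\ell$ at the old nodes and $-\eta$ at
$a'$ and $b'$. Its three new slopes are negative, zero and positive, and they tend to $0$ with
$\eta$. So the slopes of $\hat\ell$ increase strictly for small $\eta$. Let $f_1$ be the affine
function that agrees with $\hat\ell$ at $a$ and $b'$, and let $f_2$ be the one that agrees with it at
$a'$ and $b$. Write $\hat\lambda_j$ for the eigenvalues of the enlarged pencil.

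Outside $(a,b)$ we have $f_1,f_2\le\hat\ell=\ell$, with strict inequality outside $[a,b]$. So the two
largest eigenvalues are unchanged at the old nodes, and the other slack intervals remain slack.
Firm intervals remain firm because $\hat\lambda_2\ge\lambda_2$. At $a'$ we have
$f_1>\lambda_1=f_2=-\eta$, so $\hat\lambda_1(a')>\hat\lambda_2(a')=-\eta$. The same holds at $b'$.
Thus we have a frame, with interpolating function $\hat\ell$.

On $[a',b']$ we use $\hat\lambda_2\ge\min\{f_1,f_2\}$. There $f_1-\hat\ell$ and $f_2-\hat\ell$ are
positive multiples of $b'-s$ and $s-a'$, so this interval is firm. On $[a,a']$ we use
$\hat\lambda_2\ge\min\{f_1,\lambda_1\}$. There $f_1-\hat\ell$ is a positive multiple of $s-a$, and
convexity of $\lambda_1$ gives
$$\lambda_1(s)-\hat\ell(s)\ge\Bigl(\frac{|\lambda_1(c)|-\eta}{c-a'}-\frac{\eta}{a'-a}\Bigr)(a'-s).$$
The coefficient is positive for small $\eta$, so $[a,a']$ is firm. The interval $[b',b]$ is treated
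in the same way.
\end{proof}

\smallskip
{\bf Proof of Theorems \ref{many} and \ref{general}(c).}
Let $N(m)$ be the greatest length of a chain for a pencil of size $m$. It is finite by Lemma
\ref{closing} and Proposition \ref{lower}. It is non-decreasing in $m$, since one can adjoin a very
negative constant eigenvalue.

Consider the diagonal pencil with entries $2js-j^2+1=s^2+1-(s-j)^2$, for $j=0,\dots,m-1$. At each
node $s=0,\dots,m-1$ it has $\lambda_1=s^2+1$ and $\lambda_2=s^2$. On $[j-1,j]$ two of its entries
exceed $\ell$ by $j-s$ and $s-j+1$. So the nodes form a chain, and $N(m)\ge m-1$. Lemma
\ref{double}, followed by three applications of Lemma \ref{bridge}, gives
$$N(2m+6)\ge4N(m)+9.$$

We claim that $N(m)+3\ge(m+7)^2/24$ for all $m\ge2$. For $2\le m\le9$ this follows from
$24(m+2)\ge(m+7)^2$. For $m\ge10$, put $m'=\lfloor(m-6)/2\rfloor\ge2$. By induction,
$$N(m)+3\ge4\,(N(m')+3)\ge\frac{(2m'+14)^2}{24}\ge\frac{(m+7)^2}{24}.$$

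If $3\le p\le(m+7)^2/24-1$, then $1\le p-2\le N(m)$. Consecutive nodes of a chain form a chain, so
some pencil of size $m$ has a chain of length exactly $p-2$. Lemma \ref{closing} now gives Theorem
\ref{many}. For Theorem \ref{general}(c), take $m=\lceil\sqrt{24(p+1)}\,\rceil-7$, which satisfies
$3\le m<5\sqrt p$. \hfill$\Box$

\begin{example}\rm
Start from the diagonal pencil of size $2$, which has a chain of length $1$. One round of the
construction gives a pencil of size $10$ with a chain of length $13$. Hence there is
$A\in M_{14}$ for which $\Lambda_2(A)$ is a polygon with $15$ sides. Four rounds give size $122$
and length $1021$, and so a matrix in $M_{126}$ whose rank-$2$ numerical range has $1023$ sides.
By (\ref{old}), a normal matrix with the same rank-$2$ numerical range has size at least $1023$.
\end{example}

\section{An algorithm}

The proof of Theorem \ref{formula} allows one to compute $\nu_k(\cP)$ without finding the numbers
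$g_r$. First sort the normals to obtain the $\tau_j$, $a_j$ and $b_j$ of Section 2.

\medskip\noindent
{\bf Test for a given size.} Let $n\ge\max\{p,2k+1+\sigma\}$ and $w=n-2k$.
\begin{enumerate}
\item Find by bisection the largest $x_0\in\{0,\dots,w\}$ whose walk (\ref{walk}) satisfies
$x_0+x_m\le w$.
\item Accept $n$ if $x_0+x_m<w$, or if $x_0+x_m=w$ and $p+q\le n$. Otherwise reject $n$.
\end{enumerate}

\smallskip
By the proof of Lemma \ref{close}, this $x_0$ satisfies (i) or (ii) of that lemma. The proof of
Theorem \ref{formula} shows that $n$ is accepted if (\ref{cond}) holds, and that acceptance yields
a $k$-regular set $S\supseteq\Pi$ of $n$ points. So the test accepts exactly when
$n\ge\nu_k(\cP)$. By (\ref{upper}), only values $w\le p$ need be tried. Each walk takes $O(p)$
steps, so a second bisection, on $n$, finds $\nu_k(\cP)$ in $O(p\log^2p)$ arithmetic operations
and comparisons.

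\medskip\noindent
{\bf Construction of the matrix.} List $S$ in counterclockwise order as
$e^{i\xi_1},\dots,e^{i\xi_n}$, with indices taken modulo $n$. Let $z_j$ be the intersection of the
supporting lines of $\cP$ with outer normals $e^{i\xi_j}$ and $e^{i\xi_{j+k}}$. By the proof of
\cite[Theorem 3.5]{GLPS}, the matrix $A={\rm diag}\,(z_1,\dots,z_n)$ satisfies $\Lambda_k(A)=\cP$.

\begin{thebibliography}{99}

\bibitem{BOR} J.~J. Bartholdi III, J.~B. Orlin, and H.~D. Ratliff, {\em Cyclic scheduling via
integer programs with circular ones}, Oper. Res., 28 (1980), pp.~1074--1085.

\bibitem{BPS} N. Bebiano, J. da Provid\^encia, and I.~M. Spitkovsky, {\em On Kippenhahn curves and
higher-rank numerical ranges of some matrices}, arXiv:2104.07893.

\bibitem{CKZ} M.-D. Choi, D.~W. Kribs, and K. \.Zyczkowski, {\em Higher-rank numerical ranges and
compression problems}, Linear Algebra Appl., 418 (2006), pp.~828--839.

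\bibitem{GLPS} H.-L. Gau, C.-K. Li, Y.-T. Poon, and N.-S. Sze, {\em Higher rank numerical ranges of
normal matrices}, SIAM J. Matrix Anal. Appl., 32 (2011), pp.~23--43. Theorem numbers refer to
arXiv:0902.4869.

\bibitem{GW} H.-L. Gau and P.~Y. Wu, {\em Higher-rank numerical ranges and Kippenhahn polynomials},
Linear Algebra Appl., 438 (2013), pp.~3054--3061.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin,
1976.

\bibitem{KL} E. Knill and R. Laflamme, {\em Theory of quantum error-correcting codes}, Phys. Rev. A,
55 (1997), pp.~900--911.

\bibitem{KLRS} {\L}. Kruk, J. Lehoczky, K. Ramanan, and S. Shreve, {\em An explicit formula for the
Skorokhod map on $[0,a]$}, Ann. Probab., 35 (2007), pp.~1740--1768.

\bibitem{LS} C.-K. Li and N.-S. Sze, {\em Canonical forms, higher rank numerical ranges, totally
isotropic subspaces, and matrix equations}, Proc. Amer. Math. Soc., 136 (2008), pp.~3013--3023.

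\bibitem{LG} R.~M. {\L}ochowski and R. Ghomrasni, {\em The play operator, the truncated variation and
the generalisation of the Jordan decomposition}, Math. Methods Appl. Sci., 38 (2015), pp.~403--419.

\bibitem{NV} J. Ni\~no-Cort\'es and C. Vinzant, {\em The convex algebraic geometry of higher-rank
numerical ranges}, arXiv:2410.21625.

\bibitem{Or} S.~Yu. Orevkov, {\em Some examples of real algebraic and real pseudoholomorphic curves},
in Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkh\"auser, 2012,
pp.~355--387.

\bibitem{W} H.~J. Woerdeman, {\em The higher rank numerical range is convex}, Linear Multilinear
Algebra, 56 (2008), pp.~65--67.

\end{thebibliography}

\end{document}
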